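\documentclass[]{amsart}

\newcommand{\h}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\lf}{\mathcal{L}}
\newcommand{\om}{\mathcal{O}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\bl}{{\rm B}(\mathcal{L})}
\newcommand{\bkh}{{\rm B}(\mathcal{K},\mathcal{H})}
\newcommand{\kkh}{{\rm K}(\mathcal{K},\mathcal{H})}
\newcommand{\al}{{\rm A}_{\ell}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The bicommutant theorem for injective cogenerators]
{A short proof of the bicommutant theorem for injective cogenerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be an injective cogenerator in an ample category of operator
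$A,B$-bimodules. Magajna proved that if the C$^*$-algebra $A$ coincides with
its relative bicommutant among the adjointable left multipliers of $Z$, then
$A$ is a W$^*$-algebra. We give a short proof, using only bounded module maps
from a Hilbert space into $Z$ and one conditional expectation. Independently,
we shorten the proof of his criterion for a bimodule map on $\bkh$ to be
completely isometric.
\end{abstract}

\maketitle

\section{Introduction}

Let $\om$ be a category of operator bimodules over C$^*$-algebras $A$ and $B$.
An object $Z$ is {\em injective} if every completely contractive morphism
$X\to Z$ extends, along every completely isometric morphism $X\to Y$, to a
completely contractive morphism $Y\to Z$. It is a {\em cogenerator} if,
whenever $X\in\om$ and $x\in X$, the norm of $x$ is the supremum of
$\norm{\phi(x)}$ over the completely contractive morphisms $\phi:X\to Z$.
These are the two properties that the Hahn--Banach theorem gives to the
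scalars, so such a $Z$ is a natural range for a duality theory.

In ring theory, duality with respect to an injective cogenerator goes back to
Morita \cite{Mo}. For operator bimodules it was taken up by Magajna \cite{M},
using the C$^*$-algebra $\al(Z)$ of adjointable left multipliers introduced by
Blecher \cite{B}. The algebra $A$ acts on $Z$ through $\al(Z)$, and second
duals are modules over the relative bicommutant $A^{cc}$ of $A$ in $\al(Z)$.
It is therefore important to know when $A^{cc}=A$. The main theorem of
\cite{M}, Theorem 6.6 there, says that {\em if $Z$ is an injective cogenerator
in an ample category and $A^{cc}=A$, then $A$ is a W$^*$-algebra.}

The proof in \cite{M}, the only one we know of, has five stages. A criterion
for complete isometries on $\bkh$ is established for cyclic modules
\cite[3.1, 3.2]{M}. With the help of disjoint representations, it is used to
embed an arbitrary object into a space of infinite matrices over $Z$
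\cite[5.7, 5.9]{M}. The embedding of $\bkh$ induces a map from $\bh$ into the
multipliers of this matrix space \cite[4.1]{M}. These multipliers, and
bicommutants among them, are analyzed in \cite[6.3, 6.4]{M}. Finally, a
conditional expectation is used to show that $A$ is weakly closed
\cite[6.1]{M}.

We show that the first four stages can be omitted. Their purpose is to produce
{\em one} sufficiently faithful module map from the compact operators on $\h$
into an injective C$^*$-algebra. But the conditional expectation argument can
be run with a {\em separating family} of bounded module maps from $\h$ itself
into $Z$. Such a family is obtained from the definition of a cogenerator by
restricting morphisms to operators of rank one.

We record this in Section 3, and complete the proof in Section 4. The idea of
applying a conditional expectation to a weak limit, so as to land in the
bicommutant, is Magajna's \cite[6.1]{M}. The expectation that we use appears
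in the proof of \cite[2.6]{BP}. No result of \cite{M} is assumed. The criterion
for complete isometries is no longer needed for the main theorem, but it is of
interest in itself, and in Section 5 we prove it directly.

\section{Preliminaries and notation}

The algebras $A$ and $B$ need not be unital. A {\em Hilbert $A$-module} is a
Hilbert space with a $*$-representation of $A$. If $\h$ is a Hilbert
$A$-module and $\kk$ a Hilbert $B$-module, then the spaces $\bkh$ and $\kkh$ of
bounded and of compact operators are operator $A,B$-bimodules. We write
$\xi\otimes\eta^*$ for the operator $k\mapsto\inner{k}{\eta}\xi$. Morphisms are
always completely bounded bimodule maps, and $\phi_n$ is the entrywise
application of $\phi$ to $n\times n$ matrices.

We use two classical facts about operator spaces and bimodules (see
\cite{BLM}). The space $\bkh$ is an injective operator space, by the
Arveson--Wittstock theorem. Every operator $A,B$-bimodule is completely
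isometrically a subbimodule of $\bl$, for some Hilbert space $\lf$ which is a
Hilbert module over both $A$ and $B$ \cite[3.3.1]{BLM}.

The left action of $A$ on an operator bimodule $Z$ is given by a
$*$-homomorphism $A\to\al(Z)$ (\cite{B}, \cite[1.7]{BP}). For a subset
$\mathcal{S}$ of $\al(Z)$ we denote by $\mathcal{S}^c$ its commutant in
$\al(Z)$. All that we need to know about $\al(Z)$ is its standard description
for injective $Z$, due to Blecher and Paulsen \cite[Section 1, especially 1.3
and 1.9]{BP}, which is also the starting point of \cite{M}.

\begin{theorem}\label{BP}
If $Z$ is an injective operator space, there are a unital injective
C$^*$-algebra $D$ and a projection $p\in D$ such that $Z=pD(1-p)$ completely
isometrically, and left multiplication identifies the C$^*$-algebra $pDp$ with
$\al(Z)$.
\end{theorem}

Here $D$ is the injective envelope of the Paulsen system of $Z$. If $D$ is
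represented faithfully and unitally on a Hilbert space $\lf$, then injectivity
provides a contractive projection $E:\bl\to D$. By Tomiyama's theorem \cite{T},
\begin{equation}\label{E}
E(dSd')=dE(S)d'\qquad(d,d'\in D,\ S\in\bl).
\end{equation}

\section{On cogenerators}

An {\em ample} category is a category $\om$ of operator $A,B$-bimodules that
satisfies seven conditions \cite[5.2]{M}. We need only the following three,
which are contained in conditions (i), (v) and (vii) there.

\smallskip
(a) The only element of $A$ that annihilates every $X\in\om$ is $0$.

(b) The $\ell^{\infty}$-direct sum of a family of objects $X_i$ is an object.
For a bounded family of morphisms $\phi_i:X\to X_i$, the map
$x\mapsto(\phi_i(x))_i$ is a morphism.

(c) Given $X\in\om$, $x\in{\rm M}_n(X)$ and $\varepsilon>0$, there are an
object of the form $\bkh$ and a completely contractive morphism
$\phi:X\to\bkh$ with $\norm{\phi_n(x)}>\norm{x}-\varepsilon$.
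\smallskip

Parts (i) and (ii) of the next lemma are Remarks 6.5 and 5.4 of \cite{M}.
Part (iii) takes the place of the embedding theorems.

\begin{lemma}\label{le}
Let $\om$ satisfy {\rm (a)--(c)} and let $Z$ be an injective cogenerator in
$\om$. Then:

(i) The homomorphism $A\to\al(Z)$ is one-to-one.

(ii) $Z$ is an injective operator space.

(iii) There is a faithful Hilbert $A$-module $\h$ whose points are separated by
the bounded $A$-module maps $\h\to Z$.
\end{lemma}

\begin{proof}
(i) Suppose that $aZ=0$, and let $x\in X\in\om$. Every morphism $\phi:X\to Z$
satisfies $\phi(ax)=a\phi(x)=0$, so $ax=0$. By (a), $a=0$.

(ii) Apply (c) to every matrix over $Z$ and every $\varepsilon>0$. By (b), the
resulting maps combine into a completely isometric morphism
$$j:Z\to Y:=\bigoplus_i{\rm B}(\kk_i,\h_i),
\qquad\text{where each }{\rm B}(\kk_i,\h_i)\in\om.$$
We may omit the indices with $\kk_i=0$. Since $Z$ is injective in $\om$, $j$
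has a completely contractive left inverse. So $Z$ is a retract of the injective
operator space $Y$, and is therefore injective.

(iii) Let $\h$ be the Hilbert space direct sum of the $\h_i$. If $a\h=0$, then
$aY=0$, hence $aZ=0$ and $a=0$. Thus $\h$ is faithful. Given $h=(h_i)\ne0$ in
$\h$, choose $i$ with $h_i\ne0$ and a unit vector $\eta\in\kk_i$. Since $Z$ is
a cogenerator, some morphism $\phi:{\rm B}(\kk_i,\h_i)\to Z$ does not vanish at
$h_i\otimes\eta^*$. Then $\psi(g):=\phi(g_i\otimes\eta^*)$ defines a bounded
$A$-module map $\psi:\h\to Z$ with $\psi(h)\ne0$.
\end{proof}

\section{On bicommutants in $\al(Z)$}

The remaining step does not involve the category.

\begin{theorem}\label{closed}
Let $Z$ be an injective operator space and $A$ a C$^*$-subalgebra of $\al(Z)$
with $A^{cc}=A$. Let $\pi:A\to\bh$ be a faithful representation such that the
bounded $A$-module maps $\h\to Z$ separate the points of $\h$. Then $\pi(A)$ is
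closed in the weak operator topology.
\end{theorem}

\begin{proof}
Take $p\in D\subseteq\bl$ and $E:\bl\to D$ as in Section 2. Then
$A\subseteq pDp$ and $Z\subseteq D$, and $A$ acts on $Z$ by multiplication in
$\bl$.

Let $T$ be in the weak operator closure of $\pi(A)$. By the Kaplansky density
theorem, there is a bounded net $(a_\nu)$ in $A$ with $\pi(a_\nu)\to T$
strongly. After passing to a subnet, $(a_\nu)$ also converges in the weak
operator topology of $\bl$ to some $S$. Put $a=E(S)$. The relations
$a_\nu=pa_\nu p$ and $a_\nu c=ca_\nu$ $(c\in A^c)$ pass to the limit $S$, and
then by (\ref{E}) to $a$. Hence $a\in A^{cc}=A$.

Let $\psi:\h\to Z$ be a bounded $A$-module map and let $h\in\h$. In the
identity
$$a_\nu\psi(h)=\psi(\pi(a_\nu)h)$$
the left side tends to $S\psi(h)$ in the weak operator topology, and the right
side tends to $\psi(Th)$ in norm. So $S\psi(h)=\psi(Th)$. Since $\psi(h)$ and
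$\psi(Th)$ belong to $D$, applying $E$ gives
$$\psi(Th)=E(S\psi(h))=a\psi(h)=\psi(\pi(a)h).$$
The maps $\psi$ separate points, so $T=\pi(a)$.
\end{proof}

We can now deduce the main theorem \cite[6.6]{M}.

\begin{theorem}\label{main}
Let $\om$ be an ample category of operator $A,B$-bimodules, or more generally
one that satisfies {\rm (a)--(c)}, and let $Z$ be an injective cogenerator in
$\om$. If $A$, viewed in $\al(Z)$, satisfies $A^{cc}=A$, then $A$ is a
W$^*$-algebra.
\end{theorem}

\begin{proof}
Lemma \ref{le} supplies the hypotheses of Theorem \ref{closed}. So $A$ is
$*$-isomorphic to a weakly closed $*$-algebra of operators on a Hilbert space.
\end{proof}

\begin{remark}
The norm condition in the definition of a cogenerator was not used. It is
enough that the morphisms into $Z$ separate the points of every object of
$\om$.
\end{remark}

\section{Complete isometries on $\bkh$}

This section is independent of Sections 3 and 4. The theorem below is
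\cite[3.1]{M}. As in that paper, we make an operator attain its norm and then
find isometries that compress $\phi$ to the identity. There the isometries are
extracted from the structure of completely bounded maps on $\kkh$, and the
rigidity of injective envelopes is used to pass to $\bkh$. We read them off a
single functional, by means of the well known fact that a rank one operator of
norm $1$ is a smooth point of the unit ball. The proof of this fact is
included.

\begin{theorem}
Let $\xi\in\h$ and $\eta\in\kk$ be unit cyclic vectors for $A$ and $B$,
respectively, and let $W$ be $\bkh$ or $\kkh$. A completely contractive
$A,B$-bimodule map $\phi$ from $W$ into an operator $A,B$-bimodule $X$ is
completely isometric if and only if $\norm{\phi(\xi\otimes\eta^*)}=1$.
\end{theorem}

\begin{proof}
Necessity is clear. Put $e=\xi\otimes\eta^*$ and $t=\phi(e)$, and suppose that
$\norm{t}=1$. Realize $X$ as a subbimodule of some $\bl$. Composing with the
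universal representation of the C$^*$-algebra $\bl$, we may assume that
$t\tau=\zeta$ for unit vectors $\tau,\zeta\in\lf$. Then also $t^*\zeta=\tau$.
The functional $f(x)=\inner{\phi(x)\tau}{\zeta}$ on $W$ satisfies
$\norm{f}=f(e)=1$. We claim that
\begin{equation}\label{f}
f(x)=\inner{x\eta}{\xi}\qquad(x\in W).
\end{equation}
Both sides equal $1$ at $e$, so it suffices to show that $f(x)=0$ when
$\inner{x\eta}{\xi}=0$ and $\norm{x}\leq1$. Write a unit vector of $\kk$ as
$k=\alpha\eta+k'$ with $k'\perp\eta$. Then $ek=\alpha\xi$ and
$\inner{xk}{\xi}=\inner{xk'}{\xi}$, so for every scalar $\lambda$
$$\norm{(e+\lambda x)k}^2\leq1-\norm{k'}^2+2|\lambda|\,\norm{k'}+|\lambda|^2
\leq1+2|\lambda|^2.$$
Hence $|1+\lambda f(x)|^2\leq1+2|\lambda|^2$ for all $\lambda$, which forces
$f(x)=0$.

For $a\in A$, $b\in B$ and $x\in W$, the bimodule property and (\ref{f}) give
\begin{gather*}
\norm{a\zeta}^2=f(a^*ae)=\norm{a\xi}^2,\qquad
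\norm{b\tau}^2=f(eb^*b)=\norm{b\eta}^2,\\
\inner{\phi(x)b\tau}{a\zeta}=f(a^*xb)=\inner{xb\eta}{a\xi}.
\end{gather*}
By the first line and cyclicity, $u(a\xi)=a\zeta$ and $v(b\eta)=b\tau$ define
isometries $u:\h\to\lf$ and $v:\kk\to\lf$. By the second line,
$u^*\phi(x)v=x$. Thus the complete contraction $\phi$ has a completely
contractive left inverse, and so it is completely isometric.
\end{proof}

\end{document}
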